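\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{Minimal $A$-infinity models for arbitrary filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

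\begin{abstract}
We show that every filtered dg-algebra over a field has a unique minimal $A$-infinity model on each page of its spectral sequence, once the page is completed and enlarged by two terms at infinity. The filtration need not be bounded, complete, Hausdorff or exhaustive. The result extends to valued fields and to filtrations indexed by any totally ordered abelian group. These models classify filtered homotopy types, and the underlying notion of minimal complex is the only possible one.
\end{abstract}

\maketitle

\section{Introduction}

Filtrations defined by the powers of an ideal, by a real-valued function or by a non-archimedean norm usually have infinitely many steps, and are often not complete. Their spectral sequences may fail to converge, and may even vanish while the cohomology does not. The purpose of this paper is to show that the whole filtered homotopy type of such an algebra is still encoded by a minimal $A_\infty$-structure on a suitable enlargement of any page.

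Cirici and Sopena-Gilboy \cite[Theorems 2.7, 3.12 and 3.16]{CS} extended Kadeishvili's theorem \cite{Kade} to dg-algebras $A$ with an exhaustive filtration such that $F^pA=0$ for $p\gg0$. For each $r\geq 0$ they obtain an $E_r$-minimal model $M\to A$, unique up to isomorphism, with $M=\bigoplus E_{r+1}^{p,q}(A)$. Our main result, Theorem \ref{main}, removes all hypotheses on the filtration. Every filtered dg-algebra has an $E_r$-minimal model $A\to M$, unique up to isomorphism, and by Theorem \ref{integers} it is given by
\[
M^n\cong H^n\Big(A/\bigcup_pF^pA\Big)\oplus\bigoplus_{p<0}E_{r+1}^{p,n-p}\oplus\prod_{p\geq0}E_{r+1}^{p,n-p}\oplus H^{n-1}\big(\Cone(A\to\widehat A)\big).
\]
Here $\widehat A$ is the completion, and the outer terms have weights $-\infty$ and $+\infty$. Theorem \ref{main} also allows any totally ordered abelian group of indices and any valuation on the base field. The page then acquires one term for each Dedekind cut, and for the trivial valuation $M$ is the Hahn product of these terms. In Theorem \ref{classification} we identify minimal algebras up to homotopy with the homotopy category of all filtered dg-algebras.

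The changes with respect to the bounded statement cannot be avoided. A model on the direct sum $\bigoplus E_{r+1}^{p,q}$ need not exist for a complete algebra (Example \ref{nosum}). The term at $+\infty$ may be needed even if $A$ and $H^*(A)$ are Hausdorff and the spectral sequence degenerates at $E_1$ (Example \ref{nohausdorff}). Moreover, by Proposition \ref{forced}, ours is the only class of filtered complexes giving both existence and uniqueness of models, and no class does so with arrows $M\to A$.

For complete $\ZZ$-filtrations, transfer is a known consequence of the perturbation lemma; see Calaque, Campos and Nuiten \cite{CCN} for an operadic treatment, and Lapin \cite{Lapin} and Herscovich \cite{Her} for the relation with spectral sequences. Magalh\~aes \cite{Mag} treats Hausdorff filtrations with strict differential. In \cite{CCN} and \cite{Mag} equivalences are tested on the associated graded, which does not distinguish $A$ from $\widehat A$. For real indices, the canonical models of Fukaya, Oh, Ohta and Ono \cite{FOOO} allow curvature, which we do not, but require completeness and a gap condition. We use no perturbation series. Instead we resolve by spherically complete spaces, which are injective by Ingleton's theorem \cite{Ing}, and transfer the product with Petersen's form of Kadeishvili's obstruction argument \cite{Pet}. The additive theory is modelled on minimal complexes of injective and of flat cotorsion modules \cite[Appendix B]{Krause}, \cite{NT}, and on the results of \cite{Sto} on complexes of pure-injective objects.

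\section{Spherically complete complexes}

Fix a totally ordered abelian group $\Gamma$ and a field $\kk$ with a valuation $\val:\kk^\times\to\Gamma$. The classical case is $\Gamma=\ZZ$ with the trivial valuation $\val=0$. Write $\Gamma_-:=\Gamma\sqcup\{-\infty\}$.

A \textit{filtered space} is a vector space $V$ with additive subgroups $F^pV$, for $p\in\Gamma$, such that
\[F^qV\subseteq F^pV\text{ for }q\geq p\quad\text{and}\quad\lambda F^pV\subseteq F^{p+\val\lambda}V\text{ for }\lambda\in\kk^\times.\]
Nothing else is assumed. We set $F^{-\infty}V:=V$. Subspaces carry the induced filtration, sums and products are filtered termwise, and $F^p(V\otimes W)$ is generated by the $x\otimes y$ with $x\in F^aV$, $y\in F^bW$ and $a+b=p$. Filtered complexes are cohomologically graded and may be unbounded. We denote by $(\Hom(A,B),\partial)$ the complex of graded linear maps preserving filtrations. Filtered homotopies are taken in this complex.

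\begin{defi}
A filtered complex $C$ is \textit{filtered acyclic} if $F^pC$ is acyclic for all $p\in\Gamma_-$. A morphism is a \textit{filtered quasi-isomorphism} if its cone is filtered acyclic.
\end{defi}

For exhaustive filtrations the condition at $-\infty$ follows from the others, so this agrees with \cite[Definition 2.1]{CS}.

\begin{lemm}\label{tensor}
If $C$ is filtered acyclic, so is $C\otimes B$ for every filtered complex $B$. Hence tensor powers of filtered quasi-isomorphisms are filtered quasi-isomorphisms.
\end{lemm}
\begin{proof}
The complex $B$ is a directed union of bounded subcomplexes, and a bounded complex is built from its components by finitely many degreewise split extensions. So we may assume that $B$ is a filtered space. By a second directed union, we may assume that $B$ is spanned by $b_1,\dots,b_m$ and has the smallest filtration with $b_i\in F^{p_i}B$, for some $p_i\in\Gamma_-$.

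Given a non-trivial relation $\sum\lambda_ib_i=0$, choose $i$ with $\lambda_i\neq0$ and $p_i+\val\lambda_i$ minimal. Solving for $b_i$ shows that it can be omitted without changing the filtration. So we may take the $b_i$ independent. Then $F^p(C\otimes B)$ is a finite sum of complexes of the form $F^qC$ with $q\in\Gamma_-$.
\end{proof}

A \textit{cut} is a non-empty lower subset $c\subseteq\Gamma_-$. Cuts are totally ordered by inclusion, and $\Gamma$ acts on them by translation. We identify $p\in\Gamma_-$ with the cut $[-\infty,p]$, and write $+\infty$ for the cut $\Gamma_-$. For a filtered space $V$ let
\[F^cV:=\bigcap_{p\in c}F^pV,\qquad F^{>c}V:=\sum_{p\notin c}F^pV,\qquad\Gr^cV:=F^cV/F^{>c}V.\]
The \textit{weight} of $x\neq0$ is the cut $v(x):=\{p\,;\,x\in F^pV\}$, and we declare $v(0)$ to be greater than all cuts. Then $F^cV=\{v\geq c\}$ and $F^{>c}V=\{v>c\}$. Every $x\neq0$ has a non-zero class in $\Gr^{v(x)}V$. So $V=0$ if all $\Gr^cV$ vanish, and a filtered map which is injective on all $\Gr^c$ is injective and preserves weights.

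\begin{defi}
A filtered space $V$ is \textit{spherically complete} if every nested family of cosets $x_i+F^{p_i}V$ has a common point. A filtered complex is spherically complete if it is so in each degree. It is \textit{minimal} if in addition $d$ vanishes on every $\Gr^c$, that is, if $v(dx)>v(x)$ for all $x\neq0$.
\end{defi}

Spherical completeness passes to products and to direct summands. For $\Gamma=\ZZ$ it means that $V\to\widehat V:=\lim V/F^pV$ is surjective. This map need not be injective.

If $\val=0$, the \textit{Hahn product} $\mathbf H_c\,E^c$ of vector spaces $E^c$ indexed by cuts consists of the families $(x_c)\in\prod E^c$ with well-ordered support. Its subspace $F^p$ is defined by $x_c=0$ for $c<p$, so that $\Gr^c=E^c$. The next lemma is classical (see \cite{Ing} and \cite{Gra}). We prove it in the form we need.

\begin{lemm}\label{HB}
Let $V$ be spherically complete.
\begin{enumerate}
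\item If $U$ is a subspace of a filtered space $W$, every filtered map $f:U\to V$ extends to a filtered map $W\to V$.
\item A filtered map $f:V\to W$ which is bijective on all $\Gr^c$ is an isomorphism of filtered spaces.
\item If $\val=0$, Hahn products are spherically complete and $V\cong\mathbf H_c\,\Gr^cV$.
\end{enumerate}
\end{lemm}
\begin{proof}
(1) By Zorn's lemma we may assume $W=U\oplus\kk w$ as vector spaces. Consider the cosets $f(u)+F^pV$, for all $u\in U$ and $p\in\Gamma_-$ with $w-u\in F^pW$. They are nested, since for two such pairs with $p\leq p'$ we have $u-u'\in F^pU$. Send $w$ to a common point.

(2) Since $f$ preserves weights, (1) gives a filtered map $\rho$ with $\rho f=\Id$. It is bijective on all $\Gr^c$, hence injective, hence inverse to $f$.

(3) Given nested cosets $x^i+F^{p_i}$ in a Hahn product, let $x_c:=x^i_c$ if $c<p_i$ for some $i$, and $x_c:=0$ otherwise. This is well defined. Below any point of its support, $x$ agrees with some $x^i$, so its support is well-ordered and $x$ is a common point. Next, linear sections $\Gr^cV\to F^cV$ define a filtered map $\bigoplus_c\Gr^cV\to V$. Extend it to the Hahn product by (1) and apply (2).
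\end{proof}

\begin{lemm}\label{split}
Let $A$ be a filtered complex and $C^n\subseteq A^n$ spherically complete subspaces on which $v(dx)=v(x)$. Then $C+dC$ is a filtered contractible direct summand of the filtered complex $A$.
\end{lemm}
\begin{proof}
Let $K^n:=C^n\oplus C^{n-1}$ with $d(x,y)=(0,x)$. This complex is filtered contractible, and $\iota(x,y):=x+dy$ is a morphism $K\to A$. If $x+dy\in F^pA$, then $dx$, $x$, $dy$ and $y$ lie successively in $F^pA$. The same argument with $0$ in place of $F^pA$ shows that $\iota$ is injective. So $K$ is a subcomplex with the induced filtration. By Lemma \ref{HB}, the projections $K^n\to C^{n-1}$ extend to filtered maps $\rho:A^n\to C^{n-1}$. Then $a\mapsto(\rho da,\rho a)$ is a morphism of filtered complexes, left inverse to $\iota$.
\end{proof}

\begin{theo}\label{diagram}
Every spherically complete complex $A$ is a direct sum of filtered complexes $M\oplus K$, with $M$ minimal and $K$ filtered contractible. In particular, there are morphisms $f:A\to M$ and $g:M\to A$ and a filtered homotopy $h$ with
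\[fg=\Id,\qquad\Id-gf=dh+hd,\qquad\Gr^cM\cong H^*(\Gr^cA).\]
\end{theo}
\begin{proof}
By Zorn's lemma, choose $C^n\subseteq A^n$ maximal among the subspaces on which $d$ preserves weights. We claim that $C^n$ is spherically complete. Otherwise there are nested cosets $x_i+F^{p_i}C^n$ with no common point. Choose $a$ in all the cosets $x_i+F^{p_i}A^n$, so that $a\notin C^n$. For each $x\in C^n$ there is an $i$ with $v(x_i-x)<p_i$. Since $a-x_i$ and $d(a-x_i)$ lie in $F^{p_i}A$, we get
\[v(a-x)=v(x_i-x)=v(d(x_i-x))=v(d(a-x)).\]
So $d$ preserves weights on $C^n+\kk a$, contradicting maximality.

By Lemma \ref{split} we have $A=M\oplus K$ with $K=C+dC$, and the summand $M$ is spherically complete. If $0\neq m\in M^n$ satisfied $v(dm)=v(m)$, then $d$ would preserve weights on $C^n\oplus\kk m$. Hence $M$ is minimal.
\end{proof}

\begin{prop}\label{rigid}
A filtered quasi-isomorphism between spherically complete complexes is a filtered homotopy equivalence. If both complexes are minimal, it is an isomorphism.
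\end{prop}
\begin{proof}
The cone $C$ is spherically complete and filtered acyclic. We first show that $F^cC$ is acyclic for every cut $c$. Choose an increasing cofinal family $(p_\alpha)_{\alpha<\kappa}$ in $c$, indexed by an ordinal. For $\beta\leq\kappa$ let $D_\beta:=\bigcap_{\alpha<\beta}F^{p_\alpha}C$, so that $D_0=C$, $D_{\alpha+1}=F^{p_\alpha}C$ and $D_\kappa=F^cC$. We prove by induction that $D_\beta$ is acyclic. Only limit ordinals $\beta$ need an argument, and it suffices to show that $C/D_\beta$ is acyclic.

Let $x\in C$ with $dx\in D_\beta$. We construct $y_\gamma\in C$ for $\gamma\leq\beta$ such that
\[x-dy_\gamma\in D_\gamma\quad\text{and}\quad y_\gamma-y_\alpha\in D_\alpha\text{ for }\alpha<\gamma.\]
Let $y_0:=0$. For $\gamma<\beta$, the element $x-dy_\gamma$ is a cocycle of $D_\gamma/D_{\gamma+1}$, which is acyclic by induction. Adding a primitive to $y_\gamma$ gives $y_{\gamma+1}$. For a limit $\gamma\leq\beta$, choose $y_\gamma$ in the nested cosets $y_{\alpha+1}+F^{p_\alpha}C$, for $\alpha<\gamma$. Then
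\[x-dy_\gamma=(x-dy_{\alpha+1})-d(y_\gamma-y_{\alpha+1})\in F^{p_\alpha}C\quad\text{for all }\alpha<\gamma,\]
as required. At the end, $x\equiv dy_\beta$ modulo $D_\beta$.

The complex $F^{>c}C$ is zero or a directed union of acyclic complexes. Hence $\Gr^cC$ is acyclic for all $c$. So the minimal summand of $C$ in Theorem \ref{diagram} is zero, and $C$ is filtered contractible. This proves the first claim. A filtered homotopy equivalence between minimal complexes is bijective on all $\Gr^c$, and Lemma \ref{HB} gives the second.
\end{proof}

\section{Minimal complexes and spectral sequences}

In this section we replace an arbitrary filtered complex by a minimal one, and compute the result. Given morphisms $\delta:K_i\to K_{i+1}$ of complexes of abelian groups, for $i\geq0$, with $\delta^2=0$, let $\Tot(K)^n:=\prod_iK_i^{n-i}$, with differential $D=\delta+(-1)^id$.

\begin{lemm}\label{stair}
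If $0\to H^*(K_0)\to H^*(K_1)\to\cdots$ is exact, then $\Tot(K)$ is acyclic.
\end{lemm}
\begin{proof}
Let $z$ be a cocycle with $z_i=0$ for $i<m$. Then $dz_m=0$ and $\delta[z_m]=0$. So $z_m=\delta u+(-1)^mdw$, with $w\in K_m$ and $u\in K_{m-1}$ a cocycle ($u=0$ if $m=0$). The cocycle $z-D(u+w)$ vanishes for $i\leq m$. Iterate. Each $K_i$ receives at most two corrections, so their sum is a well-defined primitive of $z$.
\end{proof}

Let $V^\vee:=\Hom_\ZZ(V,\QQ/\ZZ)$. This functor is exact, and $V\to V^{\vee\vee}$ is injective. If $V$ is a filtered space, so is $V^\vee$, with $F^pV^\vee:=(F^{-p}V)^\perp$ for $p\in\Gamma$. By exactness, $F^p(V^{\vee\vee})=(F^pV)^{\vee\vee}$. The space $V^\vee$ is spherically complete. Indeed, nested cosets amount to compatible characters on a chain of subgroups of $V$, and the resulting character of the union extends to $V$.

\begin{prop}\label{resolution}
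Every filtered complex $A$ admits a filtered quasi-isomorphism to a spherically complete complex. If $N$ is spherically complete, then $\Hom(-,N)$ sends filtered quasi-isomorphisms to quasi-isomorphisms.
\end{prop}
\begin{proof}
For a complex of abelian groups $X$, let $X_0:=X$ and $X_{i+1}:=X_i^{\vee\vee}/X_i$, and set
\[J(X):=\Tot(X_0^{\vee\vee}\to X_1^{\vee\vee}\to\cdots).\]
The maps $H^*(X_i)\to H^*(X_i^{\vee\vee})=H^*(X_i)^{\vee\vee}$ are injective, so their cokernels are the groups $H^*(X_{i+1})$. Hence
\[0\to H^*(X)\to H^*(X_0^{\vee\vee})\to H^*(X_1^{\vee\vee})\to\cdots\]
is exact, and $X\to J(X)$ is a quasi-isomorphism by Lemma \ref{stair}.

The functors $X\mapsto X_i$ are exact by the snake lemma. So $A_i$ is a filtered complex, with $F^pA_i:=(F^pA)_i$. Give $J(A)$ the product of the double dual filtrations. It is spherically complete and satisfies $F^pJ(A)=J(F^pA)$. Thus $A\to J(A)$ is a filtered quasi-isomorphism.

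Let $C$ be filtered acyclic. For any filtered complex $B$ we have
\[\Hom(C,B^\vee)=\big((C\otimes B)/F^0(C\otimes B)\big)^\vee,\]
which is acyclic by Lemma \ref{tensor}. By Lemma \ref{stair}, $\Hom(C,J(N))$ is acyclic. By Proposition \ref{rigid}, $N\to J(N)$ is a filtered homotopy equivalence, so $\Hom(C,N)$ is acyclic too.
\end{proof}

The groups $H^*(\Gr^cA)$ are not invariant under filtered quasi-isomorphisms, since $F^cA$ is an inverse limit. We replace it by a homotopy limit. Let $\kk_c$ be the line $\kk$ with the smallest filtration such that $1\in F^c$, so that $\Hom(\kk_c,A)=F^cA$. Let
\[P_c:=\bigoplus_{i\geq0}\ \bigoplus_{p_0<\cdots<p_i\text{ in }c}\kk_{p_0}[i]\]
be the complex of chains on the simplex with vertex set $c$, each face being weighted by its least vertex. If $c=p$ has a largest element, the augmentation $P_p\to\kk_p$ is a filtered homotopy equivalence, by coning off to the vertex $p$. Taking the union over $p\in c$, we see that $P_c\to\kk_c$ is always a filtered quasi-isomorphism. The complex $\Hom(P_c,A)$ is the usual homotopy limit of $(F^pA)_{p\in c}$, and it contains $F^cA$.

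\begin{defi}
The \textit{first page of $A$ at the cut $c$} is
\[E_{0+}^c(A):=H^*\big(\Hom(P_c,A)/F^{>c}A\big).\]
\end{defi}

For $p\in\Gamma_-$ we get $E^p_{0+}(A)=H^*(\Gr^pA)$. For $p\in\Gamma=\ZZ$ this is the $p$-th column of $E_1(A)$.

\begin{theo}\label{additive}
Every filtered complex $A$ admits a filtered quasi-isomorphism to a minimal complex $M$. Any such map gives $\Gr^cM\cong E_{0+}^c(A)$ for all cuts $c$. A morphism is a filtered quasi-isomorphism if and only if it is bijective on $E^c_{0+}$ for all $c$.
\end{theo}
\begin{proof}
Existence follows from Proposition \ref{resolution} and Theorem \ref{diagram}. The functor $\Hom(P_c,-)/F^{>c}$ commutes with cones. If $C$ is filtered acyclic, then $F^{>c}C$ is acyclic, and so is $\Hom(P_c,C)$, by Lemma \ref{stair} applied to $K_i=\prod_{p_0<\cdots<p_i}F^{p_0}C$. Hence filtered quasi-isomorphisms are bijective on $E_{0+}^c$.

For $M$ minimal, $F^cM\to\Hom(P_c,M)$ is a quasi-isomorphism by Proposition \ref{resolution}. So $E_{0+}^c(M)=H^*(\Gr^cM)=\Gr^cM$. Lastly, if a morphism is bijective on all $E^c_{0+}$, then a minimal complex attached to its cone is zero, so the cone is filtered acyclic.
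\end{proof}

For $\Gamma=\RR$ the last assertion is close to the constancy criterion of Kashiwara and Schapira \cite[Section 1.12]{KS}.

As in \cite{CS}, we reach the later pages through Deligne's d\'ecalage \cite{De}. For $r\geq0$ in $\Gamma$ let
\[Z_r^pA:=F^pA\cap d^{-1}(F^{p+r}A),\qquad\Dec_rF^pA^n:=Z_r^{p+nr}A^n,\]
\[E_{r+}^c(A)^n:=E_{0+}^{c-nr}(A,\Dec_rF)^n.\]
The filtration $\Dec_rF$ is preserved by $d$. By the Leibniz rule, it is multiplicative whenever $F$ is. For $p\in\Gamma=\ZZ$ we recover the usual pages:
\begin{equation}\label{usual}
E^p_{r+}(A)^n=Z_{r+1}^pA^n\big/\big(Z_r^{p+1}A^n+dZ_r^{p-r}A^{n-1}\big)=E_{r+1}^{p,n-p}(A).
\end{equation}

\section{Minimal $A_\infty$-models on every page}

We now bring in products. Algebras are not required to be unital. Write $T_nA:=(A[1])^{\otimes n}$ and let $TA:=\bigoplus_{n\geq1}T_nA$ be the tensor coalgebra. A \textit{filtered $A_\infty$-structure} is a coderivation $b$ of degree $1$ with $b^2=0$ whose components $b_n:T_nA\to A[1]$ are filtered. These correspond to operations $\nu_1=d,\nu_2,\nu_3,\dots$ on $A$. A \textit{morphism} is a map of dg-coalgebras $f$ with filtered components $f_n$. It is \textit{strict} if $f_n=0$ for $n\geq2$, and a \textit{filtered quasi-isomorphism} if $f_1$ is one. If $f_1$ is an isomorphism of filtered complexes, the usual recursion gives a filtered inverse of $f$. A filtered $A_\infty$-algebra is \textit{minimal} if its underlying complex is.

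Let $j_1:A\to M$ be a filtered quasi-isomorphism and $N$ a spherically complete complex. By Lemma \ref{tensor} and Proposition \ref{resolution},
\begin{equation}\label{key}
j^*:\Hom(T_nM,N[1])\to\Hom(T_nA,N[1]),\qquad u\mapsto u\circ j_1^{\otimes n},
\end{equation}
is a quasi-isomorphism for all $n$. This is what the obstruction argument of \cite{Pet} requires.

\begin{prop}\label{transfer}
Let $A$ be a filtered $A_\infty$-algebra and $j_1:A\to M$ a filtered quasi-isomorphism to a spherically complete complex. Then the differential of $M$ extends to a filtered $A_\infty$-structure for which $j_1$ extends to a morphism $j$.
\end{prop}
\begin{proof}
Let $n\geq2$. Suppose that the components of $b_M$ and $j$ of arity $<n$ have been chosen so that $b_M^2$ and $W:=b_Mj-jb_A$ vanish on words of length $<n$. Set the other components to zero. Then $b_M^2$ and $W$ restrict to filtered maps
\[u:T_nM\to M[1]\quad\text{and}\quad w:T_nA\to M[1].\]
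The identities $[b_M,b_M^2]=0$ and $b_MW+Wb_A=b_M^2j$ give $\partial u=0$ and $\partial w=j^*u$. By \eqref{key} we may write $u=-\partial b'$. Then $w+j^*b'$ is a cocycle. By \eqref{key} again, it equals $-j^*b''-\partial j_n$ for some cocycle $b''$ and some $j_n$. With $b_n:=b'+b''$ we have
\[u+\partial b_n=0\quad\text{and}\quad w+j^*b_n+\partial j_n=0.\]
These are the required equations in arity $n$.
\end{proof}

Let $\Lambda$ be the dg-ring of normalized cochains on the interval. Its unit is $e_0+e_1$, where $e_0,e_1$ are dual to the vertices. For a filtered $A_\infty$-algebra $N$, filter $N\otimes_\ZZ\Lambda$ by $F^pN\otimes\Lambda$ and extend the operations by multiplying in $\Lambda$. This is functorial for all morphisms. There are strict morphisms $\iota:N\to N\otimes\Lambda$ and $\ev_0,\ev_1:N\otimes\Lambda\to N$ with $\ev_i\iota=\Id$, and they are filtered quasi-isomorphisms. A \textit{homotopy} from $f$ to $g$ is a morphism $H$ with $\ev_0H=f$ and $\ev_1H=g$. The equivalence relation $\sim$ generated by homotopies is compatible with composition. We write $[A,N]$ for the set of classes.

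\begin{prop}\label{lifting}
Let $j:A\to M$ be a filtered quasi-isomorphism of filtered $A_\infty$-algebras, and $N$ a spherically complete filtered $A_\infty$-algebra. Then composition with $j$ is a bijection $[M,N]\to[A,N]$.
\end{prop}
\begin{proof}
We prove a relative statement. Let $\pi:E\to B$ be a strict morphism with spherically complete kernel $L$ and with a filtered section $\sigma$ as a map of graded spaces. Let $g:A\to E$ and $\psi:M\to B$ be morphisms with $\pi g=\psi j$. We construct coalgebra maps $\phi:TM\to TE$ and $H:TA\to T(E\otimes\Lambda)$, with filtered components, such that
\begin{gather}
b\phi=\phi b,\qquad bH=Hb,\label{morph}\\
\pi\phi=\psi,\qquad(\pi\otimes\Lambda)H=\iota\psi j,\qquad\ev_0H=\phi j,\qquad\ev_1H=g.\label{bdry}
\end{gather}
Let $n\geq1$ and suppose that these hold on words of length $<n$. Provisionally set
\[\phi_n:=\sigma\psi_n\quad\text{and}\quad H_n:=(\phi j)_n\otimes e_0+g_n\otimes e_1.\]
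Then \eqref{bdry} holds in length $n$. The restrictions $u$ and $w$ of $b\phi-\phi b$ and $bH-Hb$ to words of length $n$ are cocycles, because $b^2=0$. By \eqref{bdry} they take values in $L[1]$ and $L[1]\otimes\Lambda$, and they satisfy $\ev_0w=j^*u$ and $\ev_1w=0$. So $(u,w)$ is a cocycle in the kernel $Q$ of
\[j^*-\ev_0:\Hom(T_nM,L[1])\oplus\Hom(T_nA,L[1]\otimes\Ker(\ev_1))\to\Hom(T_nA,L[1]).\]
This map is surjective, since $e_0\in\Ker(\ev_1)\subseteq\Lambda$. It is a quasi-isomorphism by \eqref{key}, since $\Ker(\ev_1)$ is contractible. Hence $Q$ is acyclic. Subtracting from $(\phi_n,H_n)$ a primitive of $(u,w)$ in $Q$ gives \eqref{morph} in length $n$ and preserves \eqref{bdry}. This completes the induction.

The case $E=N$ and $B=0$ gives surjectivity. For injectivity, a chain of homotopies between $\psi_0j$ and $\psi_1j$ is a morphism $g$ from $A$ to an iterated fibre product $E$ of copies of $N\otimes\Lambda$ over $N$. Let $\pi:E\to N\times N$ evaluate at the two ends. It has a graded section, and its kernel is degreewise a finite sum of components of $N$. The lift $\phi$ of $\psi=(\psi_0,\psi_1)$ is a chain of homotopies between $\psi_0$ and $\psi_1$.
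\end{proof}

A \textit{minimal model} of a filtered $A_\infty$-algebra $A$ is a filtered quasi-isomorphism $j:A\to M$ of filtered $A_\infty$-algebras, with $M$ minimal.

\begin{theo}\label{r0}
Every filtered $A_\infty$-algebra has a minimal model. Given two of them, $j:A\to M$ and $j':A\to M'$, there is an isomorphism $\phi:M\to M'$ with $\phi j\sim j'$, unique up to homotopy.
\end{theo}
\begin{proof}
Existence follows from Theorem \ref{additive} and Proposition \ref{transfer}. Proposition \ref{lifting} gives a morphism $\phi$ with $\phi j\sim j'$, unique up to homotopy. Homotopic morphisms agree on each $H^*(F^p)$, so $\phi_1$ is a filtered quasi-isomorphism. It is an isomorphism by Proposition \ref{rigid}.
\end{proof}

On later pages we allow the same shifts of filtration as \cite[Definition 3.14]{CS}.

\begin{defi}\label{defEr}
Let $r\geq0$ in $\Gamma$. An \textit{$E_r$-minimal model} of a filtered dg-algebra $A$ is a morphism of $A_\infty$-algebras $j:A\to M$, together with a spherically complete filtration on each $M^n$, such that $v(dx)>v(x)+r$ for all $x\neq0$ in $M$,
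\begin{align*}
\nu_s(F^{p_1}M\otimes\cdots\otimes F^{p_s}M)&\subseteq F^{p_1+\cdots+p_s+(2-s)r}M&&(s\geq2),\\
j_s(Z_r^{p_1}A\otimes\cdots\otimes Z_r^{p_s}A)&\subseteq F^{p_1+\cdots+p_s+(1-s)r}M&&(s\geq1),
\end{align*}
and $j_1$ is a filtered quasi-isomorphism for $\Dec_rF$. Morphisms and homotopies of such models are those which are filtered for $\Dec_rF$.
\end{defi}

\begin{theo}\label{main}
Let $A$ be any filtered dg-algebra and let $r\geq0$ in $\Gamma$. Then $A$ has an $E_r$-minimal model $j:A\to M$. It is unique up to an isomorphism compatible with $j$ up to homotopy, and
\[\Gr^cM\cong E^c_{r+}(A)\quad\text{for every cut }c.\]
If $\val=0$, then $M^n\cong\mathbf H_c\,E_{r+}^c(A)^n$ as filtered spaces. If $(A,\Dec_rF)$ is spherically complete, then $j$ has a homotopy inverse $M\to A$.
\end{theo}
\begin{proof}
If $d(F^pM)\subseteq F^{p+r}M$, then $\Dec_rF^pM^n=F^{p+nr}M^n$. Conversely, this formula turns any filtration preserved by $d$ into one which $d$ raises by $r$. The maps $\nu_s$ and $j_s$ have degrees $2-s$ and $1-s$. So Definition \ref{defEr} says exactly that $(A,\Dec_rF)\to(M,\Dec_rF)$ is a minimal model. Existence and uniqueness follow from Theorem \ref{r0}, and the description of $M$ from Theorem \ref{additive} and Lemma \ref{HB}. For the last claim, Proposition \ref{lifting} gives $g$ with $gj\sim\Id$. Then $jgj\sim j$, and so $jg\sim\Id$.
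\end{proof}

We make this explicit in the classical case.

\begin{theo}\label{integers}
Let $\Gamma=\ZZ$ and $\val=0$. The $E_r$-minimal model of a filtered dg-algebra $A$ satisfies
\[M^n\cong H^n\Big(A/\bigcup_{p\in\ZZ}F^pA\Big)\oplus\bigoplus_{p<0}E_{r+1}^{p,n-p}\oplus\prod_{p\geq0}E_{r+1}^{p,n-p}\oplus H^{n-1}\big(\Cone(A\to\widehat A)\big),\]
where the outer terms have weights $-\infty$ and $+\infty$, and $E_{r+1}^{p,*}$ has weight $p$. The leading terms of $d$ and $\nu_2$ on $E_{r+1}$ are $d_{r+1}$ and the usual product. If $A\to\widehat A$ is surjective, then $j$ has a homotopy inverse.
\end{theo}
\begin{proof}
The cuts are $-\infty$, the integers and $+\infty$. A set of cuts is well-ordered if and only if its integers are bounded below. The middle terms are therefore given by \eqref{usual}. The inclusions
\[F^{p+(n+1)r}A^n\subseteq\Dec_rF^pA^n\subseteq F^{p+nr}A^n\]
show that $F$ and $\Dec_rF$ have the same union and the same degreewise completion. This gives the last claim, and reduces the others to $r=0$.

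The term at $-\infty$ is $H^*(\Gr^{-\infty}A)$. The map $j_1$ induces quasi-isomorphisms $A/F^pA\to M/F^pM$, and hence a quasi-isomorphism $\widehat A\to\widehat M$ by the Milnor sequence. Since $M\to\widehat M$ is surjective with kernel $\Gr^{+\infty}M$, on which $d=0$, we obtain the term at $+\infty$. Finally, $j_1$ induces an isomorphism of complexes $(E_1(A),d_1)\to(E_1(M),d_1)$. It is multiplicative because $j_2$ is a filtered homotopy between $j_1\nu_2$ and $\nu_2(j_1\otimes j_1)$.
\end{proof}

\begin{rema}
For an exhaustive filtration the first term vanishes. The last term is the cohomology of the homotopy limit of the $F^pA$, so it vanishes exactly when the spectral sequence converges conditionally in the sense of Boardman \cite{Bo}. If also $F^pA=0$ for $p\gg0$, then $M=\bigoplus E_{r+1}^{p,q}$, and the homotopy inverse $M\to A$ is a model as in \cite[Theorem 3.16]{CS}.
\end{rema}

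\begin{rema}
Suppose that $\QQ\subseteq\kk$ and that $\val$ is trivial on $\QQ$. Then Theorems \ref{r0}, \ref{main} and \ref{integers} also hold for commutative and Lie algebras, with $C_\infty$- and $L_\infty$-models. Indeed, $T_nA$ is replaced by the image of an idempotent of $\QQ[S_n]$ acting on it, so \eqref{key} remains a quasi-isomorphism. The proofs of Propositions \ref{transfer} and \ref{lifting} then apply with $\Lambda=\QQ[t,dt]$, $e_0=1-t$ and $e_1=t$.
\end{rema}

We end by showing that the models lose no information and that all of them occur. Call a morphism of filtered dg-algebras an \textit{$r$-equivalence} if it is bijective on $E_{r+}^c$ for all cuts $c$. By Theorem \ref{additive}, these are the filtered quasi-isomorphisms for $\Dec_rF$.

\begin{theo}\label{classification}
Taking $E_r$-minimal models, filtered by $\Dec_rF$, gives an equivalence between the localization of filtered dg-algebras at $r$-equivalences and the category of minimal filtered $A_\infty$-algebras with homotopy classes of morphisms. Two filtered dg-algebras are joined by a zig-zag of $r$-equivalences if and only if their $E_r$-minimal models are isomorphic.
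\end{theo}
\begin{proof}
We reduce to $r=0$ by the shift argument of Cirici and Guill\'en \cite{CG}. Let $S_rF^pA^n:=F^{p-nr}A^n$. Then $\Dec_rS_rF=F$, and the identity $(A,S_r\Dec_rF)\to(A,F)$ is a natural $r$-equivalence. So $S_r$ and $\Dec_r$ induce inverse equivalences between the localizations for $0$ and for $r$.

For a filtered $A_\infty$-algebra $A$, let $UA$ be the cobar construction of $TA$ (see \cite[Section 2.2]{LV}). It is a filtered dg-algebra, and $UA=\bigoplus_{n\geq1}U_n$, where $U_n$ is a finite sum of shifts of $A^{\otimes n}$. The unit of the bar-cobar adjunction is a natural morphism $\eta:A\to UA$, and $\eta_1$ is the inclusion of $U_1=A$. Write $d=d'+d''$, where $d'$ preserves $n$ and $d''$ lowers it. Up to shift, $(U_n,d')$ is the tensor product of $A^{\otimes n}$ with the augmented cochain complex of a simplex with $n-1$ vertices. So it has a filtered contraction $h$ for $n\geq2$. On $UA/A$ we get $dh+hd=\Id+\tau$, where $\tau$ is a filtered chain map lowering $n$. Hence $h\sum_{i\geq0}(-\tau)^i$ is a filtered contraction, and $\eta$ is a filtered quasi-isomorphism. For a dg-algebra, the counit $UA\to A$ is a natural strict morphism left inverse to $\eta$. Thus filtered dg-algebras and filtered $A_\infty$-algebras have equivalent localizations.

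By Proposition \ref{lifting}, a choice of minimal models $j_A:A\to M(A)$ extends uniquely to a functor, with values in homotopy classes, such that $M(f)j_A\sim j_{A'}f$ for all $f:A\to A'$. It inverts filtered quasi-isomorphisms by Proposition \ref{rigid}. Conversely, homotopic morphisms agree in the localization, because $\iota$ becomes invertible. So the inclusion of minimal algebras induces a functor in the other direction, and the maps $j_A$ show that it is an inverse equivalence. Lastly, a homotopy equivalence between minimal algebras is an isomorphism by Proposition \ref{rigid}.
\end{proof}

\section{Examples and optimality}

Throughout this section $\val=0$. We begin with examples in which the cuts outside $\Gamma$ carry cohomology.

\begin{exam}\label{koszul}
Let $A=\kk[x]\otimes\bigwedge(u)$, with $|x|=0$, $|u|=-1$ and $du=1-x$, filtered by the powers of $x$. Here $E_1=0$ and $\widehat A$ is acyclic. The minimal model is the map $A\to\kk_{+\infty}$ given by $x\mapsto1$ and $u\mapsto0$.

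For $\Gamma=\RR$, consider the complex with basis $u_i,w_i$ of weight $1-2^{-i}$, for $i\geq0$, where $du_i=w_i-w_{i+1}$ and $|w_i|=0$. It is complete, since $F^1=0$, and $\Gr^p$ is acyclic for all real $p$. Its minimal model is the map $w_i\mapsto1$ onto $\kk_c$, for the cut $c=[-\infty,1)$.
\end{exam}

\begin{exam}
Let $X$ be a smooth connected affine complex variety and $Z\subseteq X$ a closed subvariety with ideal $I$. Filter the algebraic de Rham algebra $A$ of $X$ by the powers of the ideal generated by $I$ and $dI$. Then $\widehat A$ is the $I$-adic completion. By the comparison theorems of Grothendieck and Hartshorne \cite{Gro,Har}, the map $H^*(A)\to H^*(\widehat A)$ is the restriction $H^*(X;\CC)\to H^*(Z;\CC)$. So the term of weight $+\infty$ in each $E_r$-minimal model is isomorphic to $H^*(X,Z;\CC)$.

If $Z$ is a point, then $E_0$ is the polynomial de Rham algebra of the tangent space, and $E_1=\CC$. The ordinary pages see nothing of $X$, while $M\cong H^*(X;\CC)$ carries the full $A_\infty$-structure of $X$.
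\end{exam}

The next two examples use $V:=\kk[[x]]$ with its $x$-adic filtration, and the following observation.

\begin{lemm}\label{count}
Let $P=\bigoplus_{p\geq0}P_p$, with $F^qP=\bigoplus_{p\geq q}P_p$. There is no injective filtered map $V\to P$.
\end{lemm}
\begin{proof}
The preimage of $P_0\oplus\cdots\oplus P_m$ would meet $x^{m+1}V$ trivially, and so would be finite-dimensional. These preimages cover $V$, whose dimension is uncountable.
\end{proof}

\begin{exam}\label{nosum}
Let $A=\kk e\oplus V_0\oplus V$ in degree $0$, where $V_0$ is a copy of the vector space $V$ and $\kk e\oplus V_0$ is concentrated in weight $0$. For $y\in V$ with copy $y_0\in V_0$, let $ey_0=y_0e=y$, and let all other products vanish. This algebra is exhaustive, complete and Hausdorff. We claim that it has no model $f:\bigoplus M^{p,q}\to A$ in the sense of \cite[Definition 3.14]{CS}, for any $r$.

Such a model would have $M^{p,q}\cong E_{r+1}^{p,q}(A)$, so it would lie in degree $0$ and in weights $p\geq0$. Then $f_1$ would be a map of algebras, bijective on each $\Gr^p$, and hence weight-preserving. Its image would contain $e$ and every $y_0$ modulo $xV$, and so it would contain $V$. This contradicts Lemma \ref{count}.
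\end{exam}

\begin{exam}\label{nohausdorff}
Let $P_p:=x^pV$, filter $P=\bigoplus_{p\geq0}P_p$ as above, and let $K$ be the kernel of the sum map $P\to V$. This map is onto on each $F^p$. So a filtered retraction $P\to K$ would give a filtered section $V\to P$, and by Lemma \ref{count} there is none. Define
\[A^1:=K,\qquad A^2:=P\oplus\kk a,\qquad A^3:=K,\]
where $a$ has weight $0$ and the only non-zero differential is the inclusion $A^1\to P$. Multiplication by $a$ on either side is the identity $A^1\to A^3$, and all other products vanish. This is a commutative filtered dg-algebra whose spectral sequence degenerates at $E_1$. Both $A$ and $H^*(A)=V\oplus\kk a\oplus K$ are exhaustive and Hausdorff, and $H^*(A)$ has zero product.

We claim that no exhaustive Hausdorff filtered $A_\infty$-algebra $N$ with $d(F^pN)\subseteq F^{p+1}N$ is joined to $A$ by filtered quasi-isomorphisms. This excludes models on $E_1$, on its completion and on $H^*(A)$.

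Suppose that $N$ exists. The maps $H^*(F^{p+1}N)\to H^*(F^pN)$ are injective, as they are for $A$. So $d(F^pN)=d(F^{p+1}N)$ for all $p$, which forces $d=0$. Hence $N\cong H^*(A)$ has $\nu_2=0$. By Theorem \ref{r0} there are minimal models $j:A\to M$ and $j':N\to M$ with the same target. Choose $a'\in F^0N^2$ with $j_1a-j_1'a'\in d(F^0M)$. Write $\ell_z:=\nu_2(z,-)$, and $\simeq$ for filtered chain homotopy. The map $j_2'(a',-)$ shows that $\ell_{j_1'a'}j_1'\simeq0$. By Proposition \ref{resolution}, $\ell_{j_1a}\simeq\ell_{j_1'a'}\simeq0$. The map $j_2(a,-)$ then gives $j_1\ell_a\simeq0$.

Let $L$ be the complex $\widehat K\to\widehat K/K$ in degrees $3$ and $4$, with the second term in weight $+\infty$. It is spherically complete. So the map $\psi:A\to L$ given by the inclusion $A^3\subseteq\widehat K$ factors through $j_1$ up to homotopy. Therefore $\psi\ell_a=dh+hd$ for a filtered map $h$ of degree $1$. On $P$ this equation says that $h(P)\subseteq K$. On $A^1$ it says that $h$ is the identity on $K\subseteq P$. Thus $h$ gives a filtered retraction $P\to K$, a contradiction.
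\end{exam}

\begin{rema}
Spherical completeness cannot be weakened in Theorem \ref{diagram}, even in a single degree. For any filtered space $W$, embed $\bigoplus_c\Gr^cW$ in $W$ by choosing sections. Lemma \ref{HB} extends its inclusion in the Hahn product to a map $W\to\mathbf H_c\,\Gr^cW$, bijective on all $\Gr^c$. If this two-term complex is filtered homotopy equivalent to a complex with $v(dx)>v(x)$ for all $x\neq0$, then the latter is zero. So the map is an isomorphism, and $W$ is spherically complete.
\end{rema}

Finally, existence and uniqueness determine both the notion of minimality and the direction of the arrow.

\begin{prop}\label{forced}
Let $\Cc$ be a class of filtered complexes such that every filtered quasi-isomorphism between members of $\Cc$ is an isomorphism.
\begin{enumerate}
\item If every filtered complex admits a filtered quasi-isomorphism to a member of $\Cc$, then $\Cc$ is, up to isomorphism, the class of minimal complexes.
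\item For $\Gamma=\ZZ$, no member of $\Cc$ admits a filtered quasi-isomorphism to the algebra $A=\kk[x]\otimes\bigwedge(u)$ of Example \ref{koszul}.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Given $X\in\Cc$, choose filtered quasi-isomorphisms $j:X\to M$ and $f:M\to X'$, with $M$ minimal and $X'\in\Cc$. Then $fj$ is invertible, and $j(fj)^{-1}f$ is an idempotent filtered quasi-isomorphism of $M$. By Proposition \ref{rigid} it is the identity, so $X\cong M$. Conversely, a minimal complex maps by a filtered quasi-isomorphism to a member of $\Cc$. That member is minimal, so the map is an isomorphism.

(2) Let $X\to A$ be a filtered quasi-isomorphism with $X\in\Cc$. If $v(dy)=v(y)$ for some $y\neq0$, then Lemma \ref{split} applied to the line $\kk y$ splits off a non-zero contractible summand of $X$. The projection onto its complement is a non-invertible filtered quasi-isomorphism $X\to X$, which is excluded. So $d$ vanishes on all $\Gr^cX$, and $\Gr^pX\cong H^*(\Gr^pA)=0$ for all $p\in\Gamma_-$. Hence $X=F^{+\infty}X$. Since $A$ is Hausdorff, the map $X\to A$ is zero. But $H^0(A)=\kk$.
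\end{proof}

\end{document}
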